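# Zeros of the Partition Function and the Essential Singularity for Lattice Systems with Vanishing Latent Heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the zeros of the partition function of finite-range lattice systems with two competing low-temperature phases, with errors exponentially small in the linear size. We use neither a Gaussian approximation nor the non-degeneracy condition of the existing rigorous theory. Unless the two free energies coincide, their contact has a finite order $p$, and $2p$ arcs of zeros meet at the contact point. The double Gaussian formula of Lee and Lee holds on both of its branches, uniformly as the latent heat tends to zero, and we give nearest-neighbor models which realize the limit. The Gaussian free energy is analytic in this limit. For lattice systems with two ground states we find instead a transition of infinite order, outside a set of parameters of zero capacity, and we obtain the exact growth exponent of the Taylor coefficients.

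## I. INTRODUCTION

Yang and Lee [1] traced the singularities of the free energy to complex zeros of the partition function which approach the real axis as the system grows. Fisher [2] carried the idea over to complex temperature. K.-C. Lee [3] related the zeros at a first-order transition to the two peaks in the distribution of the order parameter.

J. Lee and K.-C. Lee [4] solved the case of two exactly Gaussian peaks. They found two branches of zeros, which join in a cross at 45 degrees to the real axis when the latent heat $l$ vanishes. The specific heat has no jump at this point. Their calculation omits the higher cumulants, and they left open whether any discrete system behaves in this way.

For lattice systems, the closest rigorous results are those of Biskup, Borgs, Chayes, Kleinwaks and Kotecký [5,6], who locate the zeros with exponential accuracy. They assume that the derivatives of the competing free energies differ at every coexistence point (Assumption A3 of [5]). This excludes the limit $l\to0$ and any crossing in the locus of two phases. The angles at which zeros approach higher-order transitions have been derived by assuming a power series on each side [7,8]. The theorem of Beraha, Kahane and Weiss, as extended by Sokal [9], allows crossings but requires analytic branches. Such branches are not available here, since Isakov [10] and Friedli and Pfister [11] proved that the free energy has an essential singularity when the coexistence line is approached transversally.

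It is therefore natural to ask what happens to a short-range system as $l\to0$. We first remove the non-degeneracy assumption for two phases (Sec. III). We then show that the formula of ref. [4] describes both branches, with an error bound uniform in $l$ (Sec. IV). However, the critical behavior differs from the Gaussian one. The free energy at $l=0$ is infinitely differentiable but generically not analytic, with Taylor coefficients growing like $(n!)^{1/[2(d-1)]}$ in $d$ dimensions (Sec. V). The examples of Sec. VI answer the question of ref. [4]. Throughout we work in the regime where contour expansions converge.

## II. TWO-PHASE FORM OF THE PARTITION FUNCTION

Consider spins with finitely many values on a periodic lattice of $N=L^d$ sites, $d\ge2$, with
$$Z_L(u)=\sum_\sigma\prod_xW_x(\sigma;u).$$
The weight $W_x$ is translation invariant and depends on the spins in a cube of fixed radius, at least 1, about $x$. It is holomorphic in $u=(t,\lambda)$, where $t$ is the reduced temperature or a field and $\lambda$ stands for other couplings. We choose units so that $u$ ranges over the complex unit ball $U$.

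Certain constant configurations serve as ground states. They form two classes, with $q_1$ and $q_2$ members. Each class is an orbit of a group of spin permutations which preserves the weights. We write $m$ for a ground state or its class, and $\bar m$ for the other class. In a ground state, $W_x=e^{e_m(u)}$.

Call $x$ incorrect if $\sigma$ agrees with no ground state on the cube about $x$. The union of the cubes of all incorrect sites splits into components $A$, connected in the maximum norm. Put $\rho(A)=\prod_{x\in A}W_x$. After dividing the weights by a common nonvanishing holomorphic factor, we assume the Peierls condition
$$|e_m|\le\tfrac12,\qquad|\rho(A)|\le e^{-\tau|A|}\tag{2.1}$$
throughout $U$, for every finite component on the torus or on $\mathbb Z^d$. Here $\tau$ exceeds a constant depending on $d$ and the number of spin values. Nothing further is assumed about $e_2-e_1$.

We shall construct $C^\infty$ functions $\psi_1,\psi_2$ on $U$ with three properties, stated in terms of
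$$\Phi=\psi_2-\psi_1,\qquad P=\max_m\Re\psi_m .$$

**(A)** For some $c>0$ and all large $L$, uniformly in $U$,
$$\bigl|Z_L-q_1e^{N\psi_1}-q_2e^{N\psi_2}\bigr|\le e^{NP-cL}.$$

**(B)** $|\partial\psi_m/\partial\bar u|\le C|\Re\Phi|$.

**(C)** Where $\Re\Phi=0$, the Taylor series of $\psi_m$ contains no antiholomorphic terms. Its coefficients of order $k$ are bounded by $C^{k+1}(k!)^{1/(d-1)}$.

Constants $C$ are uniform on compact subsets of $U$ and may change from line to line. The construction follows the Pirogov–Sinai theory of refs. [6,12–14]. We give it because we need several complex parameters, all derivatives, and the bound (B), without non-degeneracy.

### Contours

We recall the standard representation [6,14,15]. A contour $\Gamma$ is a finite component on $\mathbb Z^d$ together with its spins, and $|\Gamma|$ is its number of sites. Each component of its complement is labeled by a ground state. Let ${\rm Int}_{m'}\Gamma$ be the union of the bounded components labeled $m'$. Let $V(\Gamma)$ be the union of $\Gamma$ and its interior, and call $|V(\Gamma)|$ the volume. The isoperimetric inequality gives
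$$|\Gamma|\ge|V(\Gamma)|^{(d-1)/d}.\tag{2.2}$$
A contour lies in $\Lambda$ if $V(\Gamma)$ is at distance greater than 1 from $\Lambda^c$. We write $\partial\Lambda$ for the sites of $\Lambda$ adjacent to $\Lambda^c$, so that $|\partial\,{\rm Int}\,\Gamma|\le3^d|\Gamma|$.

Let $Z_m(\Lambda)$ be the partition function with boundary condition $m$ and all contours in $\Lambda$. Let $Z^v_m(\Lambda)$ be its restriction to contours of volume at most $v$. Then $Z_m^v(\Lambda)=e^{e_m|\Lambda|}\Xi(\Lambda)$. Here $\Xi$ is the partition function of a gas of non-touching contours in $\Lambda$, with exterior label $m$, volume at most $v$, and activities
$$z(\Gamma)=\rho(\Gamma)e^{-e_m|\Gamma|}\prod_{m'}\frac{Z_{m'}({\rm Int}_{m'}\Gamma)}{Z_m({\rm Int}_{m'}\Gamma)},\tag{2.3}$$
provided the denominators do not vanish.

For any translation-invariant activities with $|z(\Gamma)|\le e^{-\tau|\Gamma|/2}$, the cluster expansion [16] gives $\Xi\ne0$ and
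$$\bigl|\ln\Xi(\Lambda)-\phi|\Lambda|\bigr|\le|\partial\Lambda|.\tag{2.4}$$
The bulk term $\phi$ is a sum over clusters and is holomorphic in the activities. Clusters of total size at least $b$ contribute at most $e^{-\tau b/4}$ to it in absolute value.

### The free energies of the phases

Put $\epsilon_v=\exp(-\tau v^{(d-1)/d}/4)$. For large $\tau$,
$$8\epsilon_v\le v^{-1/d}-(v+1)^{-1/d},\qquad v\epsilon_v\le1,\qquad16\sum_{v\ge1}v^{1/d}\epsilon_v\le1 .\tag{2.5}$$
In particular $\sum_{j\ge v}\epsilon_j\le v^{-1/d}/8$. Fix a smooth function $0\le\chi\le1$ with $|\chi'|\le2$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

Let $f_m^v=e_m+\phi$, with $\phi$ computed from the activities (2.3) of volume at most $v$. Starting from $\psi_m^0=f_m^0=e_m$, define
$$\psi_m^v=\psi_m^{v-1}+\chi\bigl(v^{1/d}\delta_m^{v-1}\bigr)\,(f_m^v-f_m^{v-1}),\qquad\delta_m^v=\Re(\psi^v_{\bar m}-\psi^v_m).\tag{2.6}$$
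Also put $P^v=\max_m\Re\psi_m^v$ and $O_m^v=\{u:v^{1/d}\delta_m^{v-1}<3\}$. We show by induction on $v$ that

1. on $O_m^v$, the activities of volume at most $v$ are defined and satisfy $|z(\Gamma)|\le e^{-\tau|\Gamma|/2}$;
2. on all of $U$, $|Z_m^v(\Lambda)|\le\exp(P^v|\Lambda|+2|\partial\Lambda|)$ for every finite $\Lambda$.

Statement 1 makes $f_m^v$ holomorphic on $O_m^v$, with $|f_m^v-f_m^{v-1}|\le\epsilon_v$ by (2.2). It thus gives a meaning to (2.6). Statement 2 is clear for $v=0$.

Assume both statements up to $v-1$. By (2.5), for $1\le j\le v$,
$$\delta_m^{j-1}\le\delta_m^{v-1}+\tfrac14\bigl(j^{-1/d}-v^{-1/d}\bigr).\tag{2.7}$$
Hence $O_m^v\subset O_m^j$, and on $O_m^v$ the cutoffs with $j\le4^{-d}v$ equal 1. It follows that $|\psi_m^{v-1}-f_m^{v-1}|\le v^{-1/d}/2$ there, so $P^{v-1}-\Re f_m^{v-1}\le4v^{-1/d}$.

For a contour of volume $v$, apply (2.4) to the denominators in (2.3) and statement 2 to the numerators. This gives
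$$|z(\Gamma)|\le\exp\bigl[(-\tau+\tfrac12+3^{d+1})|\Gamma|+4v^{(d-1)/d}\bigr].$$
By (2.2), statement 1 follows.

For statement 2, fix $u$ and $m$. Let $n\le v$ be the largest integer with $n^{1/d}\delta_m^{n-1}\le1$; the value $n=1$ qualifies. By (2.7), $\psi_m^n=f_m^n$ at $u$. If $n=v$, the bound follows from (2.4).

Otherwise put $\alpha=(n+1)^{-1/d}/4$. The maximality of $n$ and (2.5) give $\Re\psi_m^n\le P^v-2\alpha$. Fix the family $\mathcal E$ of external contours of volume greater than $n$, and let ${\rm Ext}=\Lambda\setminus\bigcup_{\mathcal E}V(\Gamma)$. The remaining contours contribute $Z_m^n({\rm Ext})$ and the partition functions of the interiors. We bound the first by (2.4), and the others by statement 2 for $v-1$, using $v|P^v-P^{v-1}|\le1$. For large $\tau$ the result is
$$|Z_m^v(\Lambda)|\le e^{P^v|\Lambda|+|\partial\Lambda|}\sum_{\mathcal E}e^{-2\alpha|{\rm Ext}|}\prod_{\Gamma\in\mathcal E}e^{-3\tau|\Gamma|/4}.\tag{2.8}$$

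Following Zahradník [12], introduce an auxiliary gas $\tilde\Xi$ with activities $e^{-\tau|\Gamma|/2}$ for volumes in $(n,v]$. Its bulk term satisfies $|\tilde\phi|\le\epsilon_{n+1}\le\alpha$. Using (2.4) in each interior and then in $\Lambda$, we get
$$
\begin{aligned}
\sum_{\mathcal E}e^{-\alpha|{\rm Ext}|}\prod_{\Gamma}e^{-2\tau|\Gamma|/3}
&\le e^{-\tilde\phi|\Lambda|}\sum_{\mathcal E}\prod_\Gamma e^{-\tau|\Gamma|/2}\,\tilde\Xi({\rm Int}\,\Gamma)\\
&=e^{-\tilde\phi|\Lambda|}\,\tilde\Xi(\Lambda)\le e^{|\partial\Lambda|}.
\end{aligned}\tag{2.9}
$$
This completes the induction. We define $\psi_m=\lim_v\psi_m^v$.

### Derivatives

Let $D=1-|u|$. Cauchy's estimate gives $\|de_m\|\le1/(2D)$. Suppose that $\|d\psi_m^{v-1}\|\le1/D$ for both classes. If $v^{1/d}\delta_m^{v-1}(u)\le2$, the ball of radius $D/(4v^{1/d})$ about $u$ then lies in $O_m^v$. By Cauchy's estimate, the increment in (2.6) has derivative at most $8v^{1/d}\epsilon_v/D$. By (2.5) the supposed bound therefore holds for every $v$.

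Suppose next that the derivatives of order less than $k$ are bounded uniformly in $v$. On compact sets, the $k$th derivative of the increment is then at most
$$C_kv^{k/d}\epsilon_v\bigl(1+\max_m\|d^k\psi_m^{v-1}\|\bigr).$$
The prefactor is summable, so the $k$th derivatives are uniformly bounded too. Thus $\psi_m^v\to\psi_m$ with all derivatives.

If $|\Re\Phi(u)|\le v^{-1/d}/2$, then $j^{1/d}\delta_m^{j-1}(u)\le3/4$ for all $j\le v$. Hence $\psi_m^v$ is holomorphic near $u$, and
$$|\partial\psi_m/\partial\bar u|\le C\sum_{j>v}j^{1/d}\epsilon_j\le C(v+1)^{-1/d}.$$
Taking the largest such $v$, or $v=0$ if there is none, proves (B) when $\Re\Phi\neq0$.

If $\Re\Phi(u)=0$, every $v$ qualifies, and the Taylor series is the sum of those of the holomorphic increments. Its coefficients are bounded by $C^k(1+\sum_v\epsilon_vv^{k/d})$. The inequality $x^k\le k!\,e^x$, with $x=v^{(d-1)/d}$, now gives (C).

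### Periodic boundary conditions

On the torus, components which fit in a cube of side $L/2$ are treated as contours. The others have more than $L/2$ sites each and form a network $\mathcal N$. One has [6,14]
$$Z_L=\sum_{m=1,2}q_mZ_m({\rm torus})+\sum_{\mathcal N\ne\emptyset}\rho(\mathcal N)\prod_{m'}Z_{m'}(\Lambda_{m'}),$$
where $\Lambda_{m'}$ is the part of the complement of $\mathcal N$ labeled $m'$.

Clusters of size less than $L/2$ are the same as on $\mathbb Z^d$, so (2.4) acquires only an additional error $O(Ne^{-\tau L/8})$. Hence (2.8), (2.9) and statement 2 hold with $v=N$, up to a bounded factor. Also $N|\psi_m-\psi_m^N|$ is exponentially small in $L$. By (2.1), the sum over networks is then $O(Ne^{-\tau L/8})e^{NP}$.

It remains to compare $Z_m({\rm torus})$ with $e^{N\psi_m}$. If $n=N$, their ratio is exponentially close to 1 by (2.4). If $n<N$, then $P-\Re\psi_m\ge3/(4L)$, so $e^{N\psi_m}$ is exponentially small compared with $e^{NP}$. In this case (2.8) and (2.9) leave a spare factor
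$$e^{-\alpha|{\rm Ext}|}\prod_\Gamma e^{-\tau|\Gamma|/12},\qquad\alpha\ge\frac1{4L}.$$
Either $|{\rm Ext}|\ge N/2$, or $\sum|\Gamma|\ge L^{d-1}/2$ by (2.2). So $Z_m({\rm torus})$ is also exponentially small compared with $e^{NP}$. This proves (A).

## III. LOCUS AND DENSITY OF ZEROS

From now on the weights are positive for real $u$. The $\psi_m$ are then real there, and $P=\lim N^{-1}\ln Z_L$ is the reduced free energy. Put
$$a=\frac{q_2}{q_1},\qquad w_k=\frac{i(2k+1)\pi-\ln a}{N},\qquad k\in\mathbb Z.$$
If $w_k$ is the value nearest to $\Phi$, the two leading terms in (A) add up to
$$G=q_1e^{N\psi_1}(1-e^\zeta),\qquad\zeta=N(\Phi-w_k).$$
Since $|\Im\zeta|\le\pi$, we have $|1-e^\zeta|\ge C^{-1}\min(1,|\zeta|)\max(1,|e^\zeta|)$. Therefore $|G|\ge C^{-1}\min(1,|\zeta|)e^{NP}$. For large $L$, (A) gives $|Z_L-G|<|G|$ whenever $|\Phi-w_k|\ge e^{-cL}$. Every zero thus satisfies
$$|\Phi(t,\lambda)-w_k|<e^{-cL}\tag{3.1}$$
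for exactly one $k$, which we call its label.

Although $\Phi$ need not be holomorphic, the zeros can be counted by the Brouwer degree. Let $B$ be a disc in the $t$ plane with $|\Phi-w_k|>e^{-cL}$ on its boundary, and let $\Omega$ be the part of $B$ where (3.1) holds. On $\partial\Omega$ we have $|Z_L-G|<|G|$, so $Z_L$ and $G$ have the same degree in $\Omega$. On $\overline\Omega$, the function $G$ is $\Phi-w_k$ times the exponential of a continuous function, so it has the degree of $\Phi-w_k$. Since $Z_L$ is holomorphic, we obtain a counting rule:

*The number of zeros of label $k$ in $B$, with multiplicity, is the winding number of $\Phi-w_k$ along $\partial B$.*

To find this number, set $\lambda=0$ and let $t$ range over a disc $\mathcal D$, centered on the real axis, whose closure lies in $U$. Suppose $\Re\Phi(t_0)=0$. By (B), the function $F=\Phi-\Phi(t_0)$ obeys $|\partial F/\partial\bar t|\le C|F|$. The similarity principle of Carleman, Bers and Vekua [17] states that such a function has the form $F=e^{\varphi}H$, with $\varphi$ continuous and $H$ holomorphic.

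If $H\equiv0$, then $\Phi$ is an imaginary constant, which must vanish because $\Phi$ is real on the real axis. Otherwise $F$ has a zero of finite order $p\ge1$, and (C) gives
$$\Phi(t)=\Phi(t_0)+b(t-t_0)^p+O(|t-t_0|^{p+1}),\qquad b\ne0.\tag{3.2}$$
On a small circle about $t_0$ the winding number of $F$ is $p$. It is unchanged by small changes of $\lambda$, or by replacing $\Phi(t_0)$ with a nearby $w_k$.

By (C), the whole Taylor series of $F$ is divisible by $(t-t_0)^p$, so the quotient is smooth. Hence $F=\omega^p$, where
$$\omega(t)=b^{1/p}(t-t_0)+O(|t-t_0|^2)$$
is a smooth local diffeomorphism which preserves orientation. The locus $\Re\Phi=0$ is the preimage of the $2p$ rays $\Re\,\omega^p=0$.

If $t_0$ is real, then $\Phi(t_0)=0$ and $b$ is real. Draw a circle of radius $e^{-cL/2}$ about each of the $p$ solutions of $\omega^p=w_k$. Since $|w_k|\ge\pi/N$, the circles are disjoint. On each of them $|\Phi-w_k|\ge e^{-cL/2}/(CN)$, and the winding number is 1. The counting rule now gives the following result.

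**Theorem 1.** *Either $\Phi(\cdot,0)\equiv0$ in $\mathcal D$, and $Z_L(\cdot,0)$ has no zeros there for large $L$, or every point $t_0$ of the locus $\Re\Phi=0$ has a finite order $p$. In the second case, $2p$ smooth arcs of the locus meet at $t_0$ at equal angles. There are a disc $B$ about $t_0$ and $\eta>0$ such that, for large $L$, $|\lambda|<\eta$ and $|w_k-\Phi(t_0,0)|<\eta$, exactly $p$ zeros in $B$ have label $k$. If $t_0$ is real and $\lambda=0$, these zeros are simple and*
$$t_{k,j}=\omega^{-1}\bigl(e^{2\pi ij/p}w_k^{1/p}\bigr)+O(e^{-cL/2}),\qquad j=1,\dots,p.\tag{3.3}$$

At a real point the arcs make angles $(2j+1)\pi/2p$ with the real axis. The $w_k$ have spacing $2\pi/N$, so the number $n_L(r)$ of zeros within distance $r$ of $t_0$ satisfies
$$\lim_{L\to\infty}\frac{n_L(r)}N=\frac{p|b|}{\pi}\,r^p\,[1+O(r)].\tag{3.4}$$
The case $p=1$ is the one treated in refs. [5,6].

## IV. WEAK FIRST-ORDER TRANSITIONS

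Suppose now that $t=0$ has order $p=2$ at $\lambda=0$. Consider small real $\lambda$ for which $t=0$ is still a coexistence point; a shift of the origin of $t$ may be included among the couplings. By (C),
$$\Phi(t,\lambda)=lt+\tfrac12\Delta c\,t^2+E(t),\qquad|E|\le M|t|^3,\quad\|dE\|\le M|t|^2,\tag{4.1}$$
with $M>0$ independent of $\lambda$. The latent heat $l=O(|\lambda|)$ is real. The difference $\Delta c$ of the specific heats is real and bounded away from zero. Dropping $E$ and solving $\Phi=w_k$ gives the zeros of ref. [4]:
$$T_k^\pm=\frac{-l\pm R_k}{\Delta c},\qquad R_k=\sqrt{l^2+2\Delta c\,w_k}.\tag{4.2}$$

We have $|w_k|\le C|\Im w_k|\le C|R_k|^2$, and therefore $l^2\le C|R_k|^2$. Together with $T_k^+T_k^-=-2w_k/\Delta c$, this gives
$$\frac1{CN}\le|T_k^\pm|\le C|R_k|\tag{4.3}$$
for $|\lambda|,|w_k|<\eta$. In this range $|R_k|^2\le C\eta$.

Let $T=T_k^\pm$, and consider the disc about $T$ of radius $r=4M|T|^3/|R_k|$. For small $\eta$, (4.3) implies
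$$r\le|T|,\qquad|\Delta c|\,r\le|R_k|/4,\qquad4M|T|^2\le|R_k|/4.$$
The two discs are thus disjoint. In each, $d\Phi$ differs from multiplication by $\pm R_k$ by at most $|R_k|/2$. At the center, $|\Phi(T)-w_k|\le M|T|^3=|R_k|r/4$.

It follows that $\Phi-w_k$ winds once along the boundary, where its modulus is at least $M|T|^3\ge1/(CN^3)$. Each disc therefore contains exactly one zero of label $k$. It also contains exactly one solution of $\Phi=w_k$, since $|\Phi(t)-\Phi(t')|\ge|R_k||t-t'|/2$ in the disc. By (3.1), the distance between the two is at most $2e^{-cL}/|R_k|$. We have proved:

**Theorem 2.** *There is $\eta>0$ such that, for large $L$ and $|\lambda|,|w_k|<\eta$, the two zeros $t_k^\pm$ of label $k$ near the origin are simple. Each lies within $e^{-cL/2}$ of a solution of $\Phi=w_k$, and*
$$|t_k^\pm-T_k^\pm|\le\frac{4M|T_k^\pm|^3}{|R_k|}\le C|T_k^\pm|^2 .\tag{4.4}$$
*The constants, and the threshold for $L$, do not depend on $l$ or $k$.*

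The higher cumulants thus change each zero by a relative amount $O(|T_k^\pm|)$, however small the latent heat is. On the real axis, $\Phi/t=l+\Delta c\,t/2+O(t^2)$ vanishes at $t=-2l/\Delta c+O(l^2)$, where $\Phi'=-l+O(l^2)$. The second first-order transition of the Gaussian model is therefore present on the lattice for all small $l\ne0$.

## V. THE LIMIT $l\to0$ AND THE ORDER OF THE TRANSITION

At $l=0$, Theorem 1 with $p=2$ and $b=\Delta c/2$ gives a cross at 45 degrees. In terms of $\theta=\Im t$, the leading term of (3.4) corresponds to the angular density $2\pi g(\theta)=4|\Delta c\,\theta|$ of ref. [4].

The Gaussian peaks are recovered as well. Suppose $t$ enters through a factor $e^{tX}$. Restore the common factor removed in (2.1), and put $\mu=\psi_1'(0)=\psi_2'(0)$ and $c_m=\psi_m''(0)$. Then (A), with $t=s/\sqrt N$, gives
$$\bigl\langle e^{s(X-N\mu)/\sqrt N}\bigr\rangle_{t=0}\longrightarrow\frac{e^{c_1s^2/2}+a\,e^{c_2s^2/2}}{1+a}.\tag{5.1}$$
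The limiting distribution consists of two Gaussian peaks with the same center and different widths.

For general $p$, we have $P=\psi_1+\max(\Phi,0)$ on the real axis. If $p$ is odd, the first discontinuous derivative of $P$ is the $p$th, and it jumps by $p!|b|$. If $p$ is even, the same phase is stable on both sides and $P$ is infinitely differentiable. *No Ehrenfest transition of even order occurs in these systems.*

It remains to decide whether an even-order contact is a singularity at all. In the Gaussian model it is not, since the free energy is a quadratic polynomial. The theorems of refs. [10,11] do not settle the lattice case, because the path only touches the coexistence line. We shall transfer their bound to such paths by an argument of Hartogs type, based on subharmonic functions.

Take a model with two couplings $(h,\kappa)$, such that $\Phi=0$ and $\partial_h\Phi\ne0$ at the origin. The implicit function theorem gives a smooth solution $h=h_c(\kappa)$ of $\Phi=0$ for small complex $\kappa$. By (C), $d\Phi$ is complex linear along this solution, so $h_c$ is holomorphic. Again by (C), the functions
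$$A_k(\kappa)=\frac1{k!}\,\partial_h^k\psi_m\bigl(h_c(\kappa),\kappa\bigr)$$
are holomorphic in a fixed disc, with $|A_k|\le C^{k+1}(k!)^{1/(d-1)}$. For every $k_0$,
$$\psi_m\bigl(h_c(\kappa)+y,\kappa\bigr)=\sum_{k<k_0}A_k(\kappa)y^k+O(|y|^{k_0}).\tag{5.2}$$

We use the following result of Friedli and Pfister [11], proved earlier for the Ising model by Isakov [10]. Let $H_0$ and $H_1$ be finite-range Hamiltonians. Suppose $H_0$ has exactly two periodic ground states and satisfies the Peierls condition, and $H_1$ splits their degeneracy. At every sufficiently low temperature, the one-sided $k$th derivatives of the free energy at coexistence, in the field conjugate to $H_1$, exceed $C^{-k}(k!)^{d/(d-1)}$ in modulus along a sequence $k\to\infty$. Taking this field as $h$, we have for each phase
$$\limsup_{k\to\infty}\frac{\ln|A_k(0)|}{k\ln k}=\frac1{d-1}.\tag{5.3}$$

Now consider a family of paths, labeled by $\lambda$, which meet the coexistence line with contact of order $p$:
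$$\kappa=\kappa(t,\lambda),\qquad y\equiv h-h_c(\kappa)=t^pY(t,\lambda).\tag{5.4}$$
The functions $\kappa$ and $Y$ are real analytic near the origin, where $\kappa=0$, $\partial_\lambda\kappa\ne0$ and $Y\ne0$. For example, if $h_c''(0)\ne0$, the tangent lines
$$\kappa=\lambda+t,\qquad h=h_c(\lambda)+h_c'(\lambda)t$$
form such a family with $p=2$. Each of them is a system with $l=0$.

Let $m$ be the phase which is stable for small $t>0$, and let $P_n(\lambda)=\partial_t^nP(0^+,\lambda)/n!$. By (5.2), $P_n$ is the coefficient of $t^n$ in $\sum_{k\le n/p}A_k(\kappa)y^k$. It therefore extends holomorphically to a fixed disc in $\lambda$. Since $(k!)^p\le n!$ for $pk\le n$, Cauchy's estimate gives
$$|P_n(\lambda)|\le C^{n+1}(n!)^\gamma,\qquad\gamma=\frac1{p(d-1)}.\tag{5.5}$$

The functions $g_n=\ln|P_n|/(n\ln n)$, $n\ge2$, are subharmonic and uniformly bounded above. Let $g=\limsup g_n$, and let $g^*$ be its upper semicontinuous regularization. We need two facts of potential theory [18, Sec. 3.4]:

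- The function $g^*$ is subharmonic, and $g=g^*$ outside a set of zero logarithmic capacity.
- If $g\le\gamma_1$ on an open set and $\gamma_2>\gamma_1$, then $g_n\le\gamma_2$ on each compact subset for all large $n$ (Hartogs' lemma).

By (5.5), $g^*\le\gamma$. Suppose that $g^*(0)<\gamma$. By semicontinuity and Hartogs' lemma, there is $\gamma_2\in(0,\gamma)$ such that $|P_n|\le n^{\gamma_2n}$ for all large $n$, on a fixed complex disc about $\lambda=0$.

Solve $\kappa(t,\lambda)=0$ for $\lambda$ as a holomorphic function of $t$. On this curve $s=tY^{1/p}$ is a local coordinate, and $y=s^p$. Comparing Taylor series along the curve gives the formal identity
$$\sum_kA_k(0)s^{pk}=\sum_nP_n\bigl(\lambda(s)\bigr)\,t(s)^n .$$
Only terms with $n\le pk$ contribute to the coefficient of $s^{pk}$. Cauchy's estimate on a small circle in $s$ then yields
$$|A_k(0)|\le C^k(pk)^{\gamma_2pk}.$$
Since $p\gamma_2<1/(d-1)$, this contradicts (5.3). Hence $g^*(0)=\gamma$, and the maximum principle gives $g^*\equiv\gamma$. We conclude:

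**Theorem 3.** *Suppose (5.3) holds, as it does for the systems with two ground states described above. For every family (5.4), and all small real $\lambda$ outside a set of zero logarithmic capacity,*
$$\limsup_{n\to\infty}\frac{\ln|P_n(\lambda)|}{n\ln n}=\frac1{p(d-1)}.\tag{5.6}$$
*For even $p$, the free energy is then infinitely differentiable at $t=0$, but its Taylor series has zero radius of convergence.*

The exceptional set has Lebesgue measure zero, and even Hausdorff dimension zero. Outside it, the cross of zeros marks a phase transition of infinite order.

## VI. DISCRETE SYSTEMS WITH $l=0$

### A temperature-driven transition

Let each spin be a string $s_x\in\{0,1,2\}^p$, and let $\varepsilon_x$ be its number of nonzero entries. Consider the nearest-neighbor Hamiltonian
$$H=\sum_x\varepsilon_x-J\sum_{\langle xy\rangle}\sigma_x\sigma_y,\qquad\sigma_x=(-1)^{\varepsilon_x}.\tag{6.1}$$
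Summing over the strings with $\sigma_x=\pm1$ gives the site weights
$$\tfrac12\bigl[(1+2e^{-\beta})^p\pm(1-2e^{-\beta})^p\bigr].$$
Put $\beta_0=\ln2$ and $t=1-\beta/\beta_0$. Up to a factor per site which is holomorphic and nonzero near $t=0$, we obtain the Ising model with coupling and field
$$K=\beta_0J(1-t),\qquad\tanh h=\tanh^p(-\beta_0t/2).$$

For large $J$, (2.1) holds near $t=0$. Spin-flip symmetry gives $h_c\equiv0$. Calling 2 the phase which is stable for $h>0$, we have $\partial_h\Phi=2m^*$, where $m^*>0$ is the spontaneous magnetization at $K=\beta_0J$. Thus (3.2) holds with $b=2m^*(-\beta_0/2)^p$. Every order of contact occurs, and so does every odd Ehrenfest order.

For $p=2$ this is a nine-state model with
$$l=0,\qquad\Delta c=m^*(\ln2)^2,\qquad a=1 .$$
Its energy has the double Gaussian limit (5.1), and its zeros obey (4.4). This answers the question of ref. [4] affirmatively.

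Varying $J$ produces a family of the form (5.4). Covering the large values of $J$ by countably many intervals, we see from Theorem 3 that this model has a transition of infinite order at $\beta=\ln2$ for all large $J$ outside a set of zero capacity.

### A field-driven example without tuning

Take the ferromagnetic Potts model with $q\ge3$ colors and even $L$. Give each unequal bond a small weight $\xi$, and couple $t$ to the staggered density of one color,
$$X=\sum_x(-1)^{x_1+\dots+x_d}\,\delta_{\sigma_x,1}.$$
With blocks of side 2 as spins, Sec. II applies. Class 2 is the color 1, and class 1 consists of the other colors, so $a=1/(q-1)$. Color symmetry gives $\Phi(0)=0$.

Translation by one site shows that $Z_L$ is even in $t$. By (A), with $t=s/N$, the function $q_1e^{s\psi_1'(0)}+q_2e^{s\psi_2'(0)}$ is even in $s$. Its first and third derivatives vanish at $s=0$. Since $q_1\ne q_2$, this forces $\psi_1'(0)=\psi_2'(0)=0$, and so $l=0$.

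At $t=0$ the phases coexist for all small complex $\xi$. All cutoffs in (2.6) are then inactive, and $\psi_m''(0)$ is a convergent series in $\xi$, obtained termwise from the cluster expansion. The lowest order comes from single overturned spins. Per original site, they contribute $\xi^{2d}(q-1)\cosh t$ to $\psi_2$ and $\xi^{2d}(q-2+\cosh t)$ to $\psi_1$. Hence
$$\Delta c=(q-2)\,\xi^{2d}\,[1+O(\xi)]>0 .$$
The Potts model in a staggered field therefore has the cross of zeros and the distribution (5.1) at every sufficiently low temperature.

We have not proved the essential singularity for this last example, which has more than two ground states. Whether the exceptional set in Theorem 3 is always empty also remains open.
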